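\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\reals{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\cal P}}
\def\T{{\cal T}}
\def\diam{\operatorname{diam}}
\def\rank{\operatorname{rank}}
\def\Ch{{\sf Ch}}
\def\Bd{{\sf Bd}}
\newcommand{\ext}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{titlepage}

\title{Efficient algorithms for exact Vietoris--Rips persistence in doubling metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computation of the exact persistence barcode of the Vietoris--Rips
filtration of $n$ points in a metric space of bounded doubling dimension, such as
$\reals^d$ for fixed $d$. The barcode in degree $p$ is defined by a boundary matrix with
$\Theta(n^{p+1})$ rows and $\Theta(n^{p+2})$ columns. We show that every $p$-simplex
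can be rewritten, modulo boundaries that are present when it appears, as a sum of $O(1)$
simplices from a fixed family of size $O(n^p\log n)$. No assumption is made on the
spread of the points or on general position.

Let $\omega$ denote the exponent of matrix multiplication. Over any field, we obtain
(i) a deterministic algorithm for the barcode in degree one that runs in
$O(n^\omega\log^3 n)$ time, and (ii) a randomized algorithm for the barcode in any fixed
degree $p\ge 2$ that runs in $O(n^{p\omega}\log^4 n)$ expected time. As far as we know,
(i) is the first subcubic bound for the problem, even for points in $\reals^3$.

We also show (iii) that in doubling metrics the exponent in (i) cannot be lowered without
detecting triangles faster than by matrix multiplication, that a subquadratic algorithm
for points in $\reals^6$ would yield one for the rank of a sparse matrix, and that the
maximum number of bars in degree one in doubling metrics is $\Theta(n\log n)$.
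\end{abstract}

\end{titlepage}


\section{Introduction} \label{sec:int}

In this work we show that the persistent homology of a low-dimensional point set can be
computed exactly from a small part of its Vietoris--Rips filtration, and that this part
can be found quickly. The input is a metric space $(X,d)$ of $n$ points whose
\emph{doubling constant} $\lambda$ is bounded, meaning that every ball can be covered by
$\lambda$ balls of half its radius. This covers all finite subsets of any normed space
of fixed dimension. For $r\ge 0$, the \emph{Vietoris--Rips complex} $R_r$ consists of
all subsets of $X$ of diameter at most $r$. Fix a field $\F$ and a degree $p\ge 1$. The
homology groups $H_p(R_r;\F)$, with the maps induced by inclusion, form a
\emph{persistence module}, which is a direct sum of interval modules. The multiset of
these intervals (\emph{bars}) is the \emph{barcode} of $X$ in degree $p$~\cite{ELZ,ZC},
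and our goal is to compute it.

The most common case is $p=1$, where the bars record the scales at which loops are
created and filled in. The standard algorithm reduces the boundary matrix between the
$\binom n2$ edges and the $\binom n3$ triangles. A filtration with $m$ simplices can be
processed in $O(m^\omega)$ time, as shown by Milosavljevi\'c et al.~\cite{MMS}, but here
$m$ is cubic in the number of points.\footnote{%
  We let $\omega\in(2,3]$ be any constant for which $n\times n$ matrices, over $\F$ and
  over the integers, can be multiplied with $O(n^\omega)$ operations. One can take
  $\omega=2.372$ for every field~\cite{ADVXXZ}. Distance queries, arithmetic and
  comparisons on distances, and operations in $\F$ take constant time. Constants of
  proportionality depend on $p$ and (polynomially) on $\lambda$.}
Implementations such as those of Bauer~\cite{Bauer} and of Kapulkin and
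Kershaw~\cite{KK} avoid much of this work on typical inputs. See Blaser et
al.~\cite{BHV} and Giunti and Wright~\cite{GW} for recent studies of the cost of matrix
reduction on Euclidean inputs.

Two approaches exploit low dimension to shrink the filtration. Sheehy~\cite{Sheehy}
constructs a filtration of linear size, but its barcode only approximates the true one.
The work closest to ours is that of Koyama et al.~\cite{KMRT} (see also~\cite{KRT}),
whose \emph{reduced} filtration has exactly the right barcode. In degree one it has only
$O(n^2)$ triangles when $\lambda$ is bounded. However, it retains all
$\Theta(n^{p+1})$ simplices of dimension $p$, so combining it with \cite{MMS} gives at
best the bound $O(n^{(p+1)\omega})$. For $p=1$ and Euclidean points with distinct
distances one can go further, and eliminate all edges but the $O(n)$ edges of the
relative neighborhood graph. This leaves an $O(n)\times O(n^2)$ matrix and leads to the
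bound $O(n^{\omega+1})$.

Faster exact algorithms are known in special settings. In the plane, Cl\'emot et
al.~\cite{CDT} obtain the barcode in degree one from minmax length triangulations. Adams
et al.~\cite{ACW} handle filtrations of cyclic graphs. They ask whether there are other
geometric settings in which the cost drops to a low-degree polynomial in the number of
points, and they raise in particular the case of arbitrary subsets of $\reals^3$. We are
not aware of any earlier subcubic bound for that case, even for $p=1$.

Informally, our technique works as follows. At each scale $r$ we partition $X$ into
\emph{cells} of diameter less than $r$, so that each cell spans a simplex and interacts
with only $O(1)$ other cells. (Goff~\cite{Goff} uses partitions of this kind, at a single
scale in $\reals^d$, to prove that the first Betti number is $O(n)$.) Consider two cells
$A$ and $B$, where $|A|\le|B|$. All the edges from a point $a\in A$ to $B$ are
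equivalent, modulo triangles and edges within $B$, so it is enough to keep the shortest
one. This costs one edge per point of the \emph{smaller} cell. We build the partitions so
that each point is on the smaller side at only $O(\log n)$ scales, and thereby keep
$O(n\log n)$ edges in all. The same idea applies in every degree.

The harder task, in degree one, is to find the triangles that matter without examining
all $\binom n3$ of them. We reduce it to computing minimum spanning trees in auxiliary
graphs whose weights are the entries of a $(\min,\max)$-product of two distance matrices.
It is not known how to compute such a product in $O(n^\omega)$ time. We avoid it by
adding to these graphs extra edges, which record equivalences that are already known. The
searches that remain in a round of Bor\r{u}vka's algorithm then take place in pairwise
disjoint submatrices, and together they cost about as much as one Boolean matrix product.

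Our results are as follows.

\medskip
\noindent{\bf (i) Barcodes in degree one.}
We compute the barcode deterministically in $O(n^\omega\log^3 n)$ time
(Theorem~\ref{th:one}). This is polynomially less than the time needed just to list the
triangles. Along the way we construct a matrix with $O(n\log n)$ nonzero entries from
which the exact barcode can be read off.

\medskip
\noindent{\bf (ii) Barcodes in higher degrees.}
For each fixed $p\ge 2$, we compute the barcode, with high probability, in
$O(n^{p\omega}\log^4 n)$ expected time (Theorem~\ref{th:high}). This is nearly a factor
of $n^\omega$ below the bound $O(n^{(p+1)\omega})$ mentioned above. We also show that
there are only $O(n^p\log n)$ bars, for every $p\ge1$, whereas general metrics can have
$\Theta(n^{p+1})$.

\medskip
\noindent{\bf (iii) Lower bounds.}
In Section~\ref{sec:low} we reduce triangle detection in an $n$-vertex graph to the
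problem in (i). Hence $\omega$ is the right exponent for doubling metrics, unless the
triangle detection algorithm of Itai and Rodeh~\cite{IR} can be improved polynomially.
We also show that the bound $O(n\log n)$ on the number of bars is tight. For Euclidean
inputs we do not determine the exponent. We prove only that in $\reals^6$ the problem is
at least as hard as computing the rank of a sparse matrix.


\section{The underlying machinery: Cell hierarchies and \\ simplex rewriting} \label{sec:mach}

The constructions in this section apply to every degree $p\ge 1$, and are shared by both
of our algorithms.

\subsection{A hierarchy of cells} \label{sec:cells}

\noindent{\bf Levels.}
We sort the $\binom n2$ distances. Let $r_1$ be the smallest distance, and let $r_{i+1}$
be the smallest distance that is at least $2r_i$. This yields a sequence
$r_1,\ldots,r_h$ such that every distance lies in exactly one of the intervals
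$[r_i,2r_i)$. A simplex has \emph{level} $i$ if its diameter lies in $[r_i,2r_i)$.

We have $h=O(n\log n)$. Indeed, fix a minimum spanning tree of $X$. If $w$ is the length
of the longest edge on the tree path from $x$ to $y$, then $w\le d(x,y)\le nw$. Thus all
the distances lie in $n-1$ intervals of the form $[w,nw]$, and each of these contains
$O(\log n)$ of the values $r_i$.

\medskip
\noindent{\bf Cells.}
We construct successively coarser partitions $\P_0,\P_1,\ldots,\P_h$ of $X$ into
\emph{cells}, each with a designated point, its \emph{center}. The construction is a
hierarchy of nets, as in~\cite{HM}, in which the cells are merged by size. The cells of
each partition are ordered by their number of points, with ties broken by the indices of
the centers, and we write $A\prec B$ if $A$ is smaller than $B$ in this order.

The partition $\P_0$ consists of singletons. To obtain $\P_i$, we scan the cells of
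$\P_{i-1}$ from the largest to the smallest. If the center of the current cell is at
distance less than $r_i/4$ from the center of a cell that has already been
\emph{retained}, we merge the current cell into one such cell, which keeps its center.
Otherwise we retain the current cell. The following properties hold for $i\ge1$.
\begin{description}
\item[(a)]
Distinct centers of $\P_i$ are at distance at least $r_i/4$. Each point is at distance
less than $r_i/2$ from its center, so each cell has diameter less than $r_i$.
\item[(b)]
If the center of a cell $A\in\P_{i-1}$ is not a center of $\P_j$, for some $j\ge i$, then
the cell of $\P_j$ that contains $A$ has at least $2|A|$ points. In particular, the cells
that contain a given point have only $O(\log n)$ different centers.
\end{description}
The radius bound in (a) follows by induction, since $r_{i-1}/2+r_i/4\le r_i/2$ (where
$r_0=0$). Property (b) holds because a cell loses its center only by being merged into a
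cell that is at least as large.

Two distinct cells of $\P_i$ are \emph{neighbors} if their centers are at distance less
than $3r_i$. By (a), the cells of $\P_i$ met by a simplex of level $i$ are pairwise
neighbors. A ball of radius $3r_i$ is covered by $\lambda^5$ balls of radius $3r_i/32$,
each containing at most one center, so every cell has $O(1)$ neighbors.

All the partitions and neighbor lists can be constructed in $O(n^2\log n)$ time. The
merges at level $i$ involve only pairs of points at distance in $[r_{i-1}/4,r_i/4)$, and
the neighbor lists involve only pairs at distance in $[r_i/4,3r_i)$. Each pair is
therefore inspected at $O(1)$ levels, and the rest of the work takes $O(n)$ time per level.

We call a cell $A\in\P_i$ \emph{minor} if it has a neighbor $B$ with $A\prec B$. The next
lemma is an analog of the known bound on the total size of the smaller sides in a
well-separated pair decomposition~\cite{Cal}.

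\begin{lemma} \label{lem:minor}
Each point lies in a minor cell at only $O(\log n)$ levels. Consequently, the sum of the
sizes of the minor cells, over all levels, is $O(n\log n)$.
\end{lemma}

\noindent{\bf Proof.}
For the sake of the proof, continue the construction beyond level $h$, with
$r_{i+1}=2r_i$. Fix a point $x$. Let $a_i$ be the size of the cell of $\P_i$ that
contains $x$, and let $b_i$ be the largest size of a cell of $\P_i$ that meets the ball
of radius $4r_i$ about $x$. Both sequences are nondecreasing.

Suppose that the cell $A\in\P_i$ of $x$ is minor. The centers of its neighbors lie in
this ball, so the $\prec$-largest cell $B$ that meets the ball is different from $A$.
The centers of $A$ and $B$ are at distance less than $5r_i<r_{i+5}/4$, so they are not
both centers of $\P_{i+5}$. By (b), $a_{i+5}\ge 2a_i$ or $b_{i+5}\ge 2b_i$. Since
$1\le a_ib_i\le n^2$, this happens for at most $2\log_2 n$ levels $i$ in each residue
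class modulo $5$.
$\Box$

\subsection{Rewriting simplices} \label{sec:rew}

Let $\Ch_r$ denote the space of $p$-chains of $R_r$, and let $\Bd_r\subseteq\Ch_r$ be the
subspace of boundaries. As usual, an oriented simplex $[v_0,\ldots,v_p]$ changes sign
when two vertices are swapped, and is zero if a vertex is repeated. For
$\sigma=[v_0,\ldots,v_p]$ and a point $z$, let $\sigma^{j\gets z}$ be obtained by
replacing $v_j$ with $z$. Then
\begin{equation} \label{eq:cone}
\sigma-\sum_{j=0}^p\sigma^{j\gets z}=\partial[z,v_0,\ldots,v_p] .
\end{equation}
(If $z$ is a vertex of $\sigma$, both sides are zero.)

For a cell $A$ and a nonempty set $\tau$ disjoint from $A$, define the \emph{apex}
$z(\tau,A)$ to be the point $z\in A$ that minimizes $\max_{x\in\tau}d(x,z)$, with ties
broken by index. Define $z(\emptyset,A)$ to be the center of $A$.

\begin{lemma} \label{lem:phi}
In $O(n^{p+1}\log n)$ time one can construct a set $\Gamma$ of $O(n^p\log n)$
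$p$-simplices and a linear map $\varphi$ on $p$-chains with the following property. For
each $p$-simplex $\sigma$, of diameter $r$, the chain $\varphi\sigma$ is a sum of $O(1)$
oriented simplices of $\Gamma$, each of diameter at most $r$, and
$\sigma-\varphi\sigma\in\Bd_r$.
\end{lemma}

\noindent{\bf Proof.}
Let $i$ be the level of $\sigma$, and let $A$ be the $\prec$-largest cell of $\P_i$ that
meets $\sigma$. Call a $p$-simplex \emph{eligible} if it meets $A$, its diameter is at
most $r$, and each of its vertices outside $A$ lies in a neighbor $A'\prec A$. Thus
$\sigma$ is eligible. For an eligible simplex $\pi=[v_0,\ldots,v_p]$, put
$z=z(\pi\setminus A,A)$, and define recursively
\[
\psi(\pi)=\sum_{j\,:\,v_j\in A}\pi^{j\gets z}
+\sum_{j\,:\,v_j\notin A}\psi\left(\pi^{j\gets z}\right) ,
\]
where $\psi(0)=0$. We set $\varphi\sigma=\psi(\sigma)$.

The set $\pi\cup\{z\}$ has diameter at most $r$. Indeed, $z$ is at distance less than
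$r_i\le r$ from the vertices in $A$. It is at distance at most $r$ from all the vertices
outside $A$, because any vertex of $\pi\cap A$ has this property and is a candidate for
the apex. Hence each nonzero simplex in the second sum is eligible, and has one vertex
fewer outside $A$ than $\pi$ has. The recursion therefore has depth at most $p$, and
produces $O(1)$ simplices of diameter at most $r$. By (\ref{eq:cone}) and induction,
$\pi-\psi(\pi)\in\Bd_r$.

Let $\Gamma$ be the set of all the simplices produced in this way, over all $\sigma$.
Each of them arises in the first sum, and so has the form
$\eta\cup\{z(\eta\setminus A,A)\}$, where $\eta=\pi\setminus\{v_j\}$ has $p\ge1$ points.
Fix $\eta$. If $\eta\subseteq A$, the apex is the center of a cell that contains $\eta$,
and by (b) there are $O(\log n)$ choices for it. Otherwise, some point of $\eta$ lies in
a minor cell of which $A$ is a neighbor. By Lemma~\ref{lem:minor} there are $O(\log n)$
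choices for $A$, and $A$ determines the apex. Thus $|\Gamma|=O(n^p\log n)$.

By the same count, we need $O(n^p\log n)$ apexes $z(\tau,A)$ with $1\le|\tau|\le p$. We
compute each of them once, in $O(n)$ time, and store it in a search tree. Each of the
$O(n^{p+1})$ chains $\varphi\sigma$ then takes $O(\log n)$ time to compute.
$\Box$

\medskip
For $p=1$ the map has a simple form. Let $ab$ be an edge of level $i$, where $a\in A$,
$b\in B$, and $A\prec B$ are cells of $\P_i$. Let $z=z(\{a\},B)$ be the point of $B$
nearest to $a$, and let $o$ be the center of $B$. Then
\begin{equation} \label{eq:edge}
\varphi[a,b]=[a,z]+[z,o]+[o,b] .
\end{equation}

\subsection{The overall algorithm} \label{sec:overall}

It is convenient to work with the persistence module $M_r=\Ch_r/\Bd_r$, because its
generators need not be cycles. For $r\ge\diam X$ the complex is a full simplex, in which
every $p$-cycle is a boundary. Hence $H_p(R_r;\F)$ is the kernel of the map
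$M_r\to M_\infty$. In other words, \emph{the barcode of $X$ consists of the bounded bars
of $M$}.

For a set $\T$ of $(p+1)$-simplices, let $W_r\subseteq\Bd_r$ be the span of the chains
$\sigma-\varphi\sigma$, over all $p$-simplices $\sigma$ of $R_r$, and of the chains
$\partial\rho$, over all $\rho\in\T\cap R_r$. We say that $\T$ is \emph{sufficient} if
$W_r=\Bd_r$ for every $r$. For example, the set of all $(p+1)$-simplices is sufficient.

We associate with $\T$ a matrix $D(\T)$, whose rows and columns carry real
\emph{grades}. For each $\gamma\in\Gamma$ it has a row, and a column
$\gamma-\varphi\gamma$, both of grade $\diam\gamma$. For each $\rho\in\T$ it has a column
$\varphi\partial\rho$, of grade $\diam\rho$. Each column has $O(1)$ nonzero entries. Let
$F_r\subseteq\Ch_r$ be the span of $\Gamma\cap R_r$, and let $N_r$ be the span of the
columns of grade at most $r$.

\begin{lemma} \label{lem:pres}
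If $\T$ is sufficient, then the inclusions $F_r\subseteq\Ch_r$ induce an isomorphism of
persistence modules $F_r/N_r\cong M_r$. That is, $D(\T)$ is a presentation matrix of $M$.
\end{lemma}

\noindent{\bf Proof.}
By Lemma~\ref{lem:phi}, every $y\in\Ch_r$ is congruent modulo $\Bd_r$ to
$\varphi y\in F_r$. Hence $F_r\to M_r$ is onto, and $N_r\subseteq F_r\cap\Bd_r$.
Conversely, let $x\in F_r\cap\Bd_r$. Since $\T$ is sufficient, we can write
$x=y-\varphi y+\partial t$, where $y\in\Ch_r$ and $t$ is a combination of simplices of
$\T\cap R_r$. Applying $\varphi$ to this equation, we get
\[
x=(x-\varphi x)+(\varphi y-\varphi\varphi y)+\varphi\partial t .
\]
As $x$ and $\varphi y$ lie in $F_r$, all three terms lie in $N_r$. The resulting
isomorphisms commute with the maps between different scales, since all these maps are
induced by inclusions.
$\Box$

\medskip
The barcode is obtained from a presentation matrix in the standard way~\cite{ZC}. Sort
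the rows and the columns by grade, and add multiples of columns to later columns until
the lowest nonzero entries (\emph{pivots}) of the nonzero columns are in distinct rows.
The bounded bars are the nonempty intervals $[s,s')$, where $s$ and $s'$ are the grades
of the row and of the column of a pivot. The positions of the pivots are determined by
the ranks of the lower-left submatrices. Once the order of the rows is reversed, they
form the \emph{rank profile matrix}, for which we use the following result.

\begin{theorem}[Dumas et al.~\protect{\cite{DPS}}] \label{th:dps}
The rank profile matrix of an $m_1\times m_2$ matrix of rank $k\ge1$, over any field, can
be computed deterministically with $O(m_1m_2k^{\omega-2})$ operations.
\end{theorem}

There is at most one bar for each row, so altogether we have:

\begin{proposition} \label{pr:main}
The barcode of $X$ in degree $p$ has $O(n^p\log n)$ bars. Given a sufficient set of
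$O(n^p\log n)$ simplices, it can be computed in $O(n^{p\omega}\log^\omega n)$ time.
\end{proposition}


\section{Applications}

\subsection{Barcodes in degree one} \label{sec:one}

Here $p=1$, and our task is to find a sufficient set $\T$ of $O(n\log n)$ triangles. For
neighboring cells $A$, $B$ of some level, let $G_{AB}(r)$ be the bipartite graph on
$A\cup B$ whose edges are the pairs in $A\times B$ at distance at most $r$. At each level
we select triangles of two kinds.

\medskip
\noindent{\bf Triangles in two cells.}
For each pair of neighbors $A\prec B$, we run Kruskal's algorithm on the complete
bipartite graph $A\times B$, weighted by distance. Suppose that it accepts an edge $ab$,
with $a\in A$ and $b\in B$. If it has previously accepted some edge $a'b$, we select the
triangle $aa'b$, for one such $a'$. Each selection accompanies a merge of two components
that both contain points of $A$, so fewer than $|A|$ triangles are selected. The cost is
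$O(|A|n\log n)$. The cell $A$ is minor and belongs to $O(1)$ pairs. By
Lemma~\ref{lem:minor}, we select $O(n\log n)$ triangles of this kind, in total time
$O(n^2\log^2n)$.

\medskip
\noindent{\bf Triangles in three cells.}
For each triple $A\prec B\prec C$ of pairwise neighbors, we define a complete graph $H$
on $A\cup B$, with the following weights. Here $a,a'\in A$ and $b,b'\in B$.
\begin{align*}
u(a,a') &= \min\{r\ge0 \mid a,a' \text{ are connected in } G_{AB}(r) \text{ and also in } G_{AC}(r)\} ,\\
u(b,b') &= \min\{r\ge0 \mid b,b' \text{ are connected in } G_{AB}(r) \text{ and also in } G_{BC}(r)\} ,\\
t(a,b) &= \min_{c\in C}\ \diam\{a,b,c\} .
\end{align*}
We refer to $A$ and $B$ as the \emph{sides} of $H$. On each side, $u$ is an ultrametric,
being the maximum of two bottleneck distances. A triangle $abc$ that attains $t(a,b)$ is
a \emph{witness} of $ab$. We take a minimum spanning tree of $H$, and select a witness
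for each of its edges between the two sides. These are fewer than $2|B|$ triangles. The
cell $B$ is minor and belongs to $O(1)$ triples, so Lemma~\ref{lem:minor} gives
\begin{equation} \label{eq:sum}
\sum_{(A,B,C)}|B|=O(n\log n) ,
\end{equation}
where the sum is over the triples of all levels. Hence the set $\T$ of all the selected
triangles has size $O(n\log n)$.

\begin{lemma} \label{lem:suff}
The set $\T$ is sufficient.
\end{lemma}

\noindent{\bf Proof.}
We show, by induction on the level $i$, that the boundary of every triangle of diameter
$r\in[r_i,2r_i)$ lies in $W_r$. Fix such an $r$, and write $\equiv$ for congruence modulo
$W_r$. By the induction hypothesis, $\partial\rho\equiv0$ for every triangle $\rho$ of
diameter less than $r_i$. All the cells below belong to $\P_i$.

Let $o_x$ be the center of the cell of a point $x$, and extend each edge to a path between
centers, by putting $\ext{x,y}=[o_x,x]+[x,y]+[y,o_y]$. Then $\ext{y,x}=-\ext{x,y}$, and
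\begin{equation} \label{eq:tri}
\partial[x,y,w]=\ext{x,y}+\ext{y,w}-\ext{x,w} .
\end{equation}
If $y$ and $w$ lie in the same cell, then $\ext{y,w}=\partial[o_y,y,w]\equiv0$, because
the cell has diameter less than $r_i$. In this case (\ref{eq:tri}) becomes
\begin{equation} \label{eq:two}
\partial[x,y,w]\equiv\ext{x,y}-\ext{x,w} .
\end{equation}

Let $A\prec B$ be neighbors. For $a\in A$, put $Y_B(a)=\ext{a,z}$, where $z=z(\{a\},B)$.
We claim that
\begin{align}
\ext{a,b} &\equiv Y_B(a) && \text{for each edge $ab$ of $G_{AB}(r)$, and} \label{eq:y1}\\
Y_B(a) &\equiv Y_B(a') && \text{whenever $a,a'\in A$ are connected in $G_{AB}(r)$.} \label{eq:y2}
\end{align}
If $d(a,b)\ge r_i$ then $ab$ has level $i$, and (\ref{eq:edge}) gives
$\ext{a,b}-\ext{a,z}=[a,b]-\varphi[a,b]\equiv0$. Otherwise $\{a,b,z\}$ has diameter less
than $r_i$, and we apply (\ref{eq:two}). This proves (\ref{eq:y1}).

To prove (\ref{eq:y2}), follow Kruskal's algorithm through the edges of length at most
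$r$. We check that $Y_B$ remains constant, modulo $W_r$, on the points of $A$ in each
component. Suppose that $ab$ is accepted. If $b$ was isolated, no new pair of points of
$A$ becomes connected. Otherwise we have selected a triangle $aa'b$, of diameter at most
$r$, with $a'$ in the component of $b$. By (\ref{eq:two}) and (\ref{eq:y1}),
$Y_B(a)\equiv\ext{a,b}\equiv\ext{a',b}\equiv Y_B(a')$, as required.

Now consider a triangle of diameter $r$. It is not contained in a single cell. If it
meets exactly two cells $A\prec B$, then its two edges between them lie in the same
component of $G_{AB}(r)$, and its boundary lies in $W_r$ by (\ref{eq:two}), (\ref{eq:y1})
and (\ref{eq:y2}).

Otherwise it meets three cells $A\prec B\prec C$. Label the vertices of the corresponding
graph $H$ by $f(a)=Y_B(a)-Y_C(a)$, for $a\in A$, and by $f(b)=-Y_C(b)$, for $b\in B$. By
(\ref{eq:tri}) and (\ref{eq:y1}), every triangle in $A\times B\times C$ of diameter at
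most $r$ satisfies
\begin{equation} \label{eq:three}
\partial[a,b,c]\equiv f(a)-f(b) .
\end{equation}
The endpoints of each tree edge of weight at most $r$ have congruent labels. For an edge
within a side this follows from (\ref{eq:y2}). For an edge between the sides it follows
from (\ref{eq:three}), applied to its selected witness. Our triangle $abc$ has
$t(a,b)\le r$, so all the edges on the path from $a$ to $b$ in the minimum spanning tree
have weight at most $r$. Therefore $f(a)\equiv f(b)$, and $\partial[a,b,c]\equiv0$.
$\Box$

\medskip
\noindent{\bf Computing the spanning trees.}
Fix a triple $A\prec B\prec C$. We compute all the weights $u$ in $O(|B|n)$ time, by
traversing the three trees produced by Kruskal's algorithm from each point of $A\cup B$.
We cannot afford to compute all the weights $t$.

We use Bor\r{u}vka's algorithm. It maintains a forest that is contained in a minimum
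spanning tree of $H$. In each of $O(\log n)$ rounds, every component of the forest picks
a lightest edge that leaves it, and these edges are added to the forest.\footnote{%
  Ties may be broken arbitrarily, provided that we discard one pick from each cycle of
  picks. The remaining picks form rooted trees on the components, in which each non-root
  component has picked the edge to its parent. If they are added from the roots down, then
  each is a lightest edge across a cut that no earlier edge crosses.}

Consider a single round. For a vertex $x$, let $\theta(x)$ be the minimum of $u(x,y)$
over the vertices $y$ on the same side as $x$ and in a different component, or $\infty$
if there are none. The \emph{group} of $x$ is the set of vertices $x'$ on its side with
$u(x,x')<\theta(x)$. It contains $x$ and is contained in the component of $x$. If $x'$
is in the group, and $y$ is on the same side but outside the component, then
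$u(x,x')<u(x,y)$, so $u(x',y)=u(x,y)$, as $u$ is an ultrametric. It follows that
$\theta(x')=\theta(x)$, and that $x$ and $x'$ have the same group. Thus the groups
partition each side, and each group $Q$ has a well-defined threshold $\theta(Q)$.

It suffices to find, for each group $Q$, a lightest edge from $Q$ to a vertex outside its
component. We treat the groups in $A$; those in $B$ are handled in the same way, with
the roles of $A$ and $B$ exchanged. The lightest such edge within $A$ has weight
$\theta(Q)$, so an edge to $B$ is of interest only if it is lighter than that. Put
\begin{align*}
B_Q &= \{b\in B \mid d(b,Q)<\theta(Q), \text{ and $b$ is not in the component of $Q$}\} ,\\
C_Q &= \{c\in C \mid d(c,Q)<\theta(Q)\} ,
\end{align*}
where $d(x,Q)=\min_{a\in Q}d(x,a)$. Every witness of an edge of interest lies in
$Q\times B_Q\times C_Q$. We therefore find a triangle $abc$ of minimum diameter in this
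product. If its diameter is less than $\theta(Q)$, then $ab$ is the desired edge and
$abc$ is its witness. Otherwise, or if the product is empty, we use the edge within $A$,
if there is one. The efficiency of the procedure rests on the following property.

\begin{lemma} \label{lem:disj}
The sets $B_Q\times C_Q$, over all the groups $Q\subseteq A$, are pairwise disjoint.
\end{lemma}

\noindent{\bf Proof.}
Suppose that $(b,c)$ lies in the sets of both $Q$ and $Q'$, where
$\theta(Q)\ge\theta(Q')$. Let $r$ be the largest distance that is smaller than
$\theta(Q)$. By the definition of a group, the points of $Q$ lie in one component of
$G_{AB}(r)$, and so do the points of $Q'$. In this graph $b$ is adjacent to a point of
$Q$ and to a point of $Q'$, so the two components coincide. Using $c$, we see in the same
way that $Q\cup Q'$ lies in one component of $G_{AC}(r)$. Hence
$u(a,a')\le r<\theta(Q)$ for $a\in Q$ and $a'\in Q'$, which means that $Q=Q'$.
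$\Box$

\medskip
Consider a tripartite graph with parts of sizes $k_1\le k_2\le k_3$. We split its parts
into blocks of size at most $k_1$, and perform one Boolean matrix product for each triple
of blocks~\cite{IR}. This finds an edge that lies in a triangle, if there is one, in
$O(k_2k_3k_1^{\omega-2})$ time, and a scan then finds the third vertex. By binary search
over the sorted distances between the three parts, a triangle of minimum diameter in
$Q\times B_Q\times C_Q$ is therefore found in time
\[
O\left(\bigl(|Q||B_Q|+|Q||C_Q|+|B_Q||C_Q|\bigr)\,n^{\omega-2}\log n\right) .
\]
The groups are disjoint, so the first two products sum to at most $|A||B|$ and $|A||C|$.
By Lemma~\ref{lem:disj}, the third sums to at most $|B||C|$. Each of these bounds is at
most $|B|n$, and the same three bounds arise for the groups in $B$. Forming the groups
and the sets $B_Q$, $C_Q$ takes $O(|B|n)$ time. A round thus takes
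$O(|B|n^{\omega-1}\log n)$ time, and the whole tree takes $O(|B|n^{\omega-1}\log^2n)$.

By (\ref{eq:sum}), the set $\T$ is constructed in $O(n^\omega\log^3n)$ time. Combining
this with Lemma~\ref{lem:suff} and Proposition~\ref{pr:main}, we arrive at our main result.

\begin{theorem} \label{th:one}
Let $X$ be an $n$-point metric space with a bounded doubling constant. The Vietoris--Rips
barcode of $X$ in degree one, over any field, can be computed deterministically in
$O(n^\omega\log^3n)$ time.
\end{theorem}

\noindent{\bf Remark.}
The matrix $D(\T)$ has $O(n\log n)$ nonzero entries. They are bounded integers, and their
construction does not involve the field. The same matrix therefore yields the barcode
over every field.

\subsection{Barcodes in higher degrees} \label{sec:high}

For $p\ge2$ we have $p+2\le 2p$, so we can afford to let $\T$ consist of all the
$(p+1)$-simplices. In $O(n^{p+2}\log n)$ time we construct $D(\T)$ and sort its columns
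by grade. It has $k=O(n^p\log n)$ rows and $m=O(n^{p+2})$ columns, too many for a direct
application of Theorem~\ref{th:dps}.

The \emph{greedy basis} of a sequence of vectors consists of those vectors that are not
spanned by their predecessors. Restricting $D(\T)$ to the greedy basis of its columns
leaves at most $k$ columns, and does not change any of the spaces $N_r$. Since the
columns are sparse, this basis can be found quickly. Storjohann and Yang~\cite{SY} give a
randomized algorithm for this task. To have an explicit bound over an arbitrary field, we
include a short proof, based on the sampling method of Karger et al.~\cite{Karger,KKT}.

\begin{lemma} \label{lem:greedy}
The greedy basis of a sequence of $m$ vectors in $\F^k$, each with $O(1)$ nonzero entries,
can be computed in $O(k^\omega\log m+(k^2+m)\log^2m)$ expected time, with error
probability $O(1/m)$.
\end{lemma}

\noindent{\bf Proof.}
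Let $E_0$ be the given sequence, and obtain $E_{j+1}$ from $E_j$ by keeping each vector
independently with probability $1/2$. We compute the greedy basis of $E_j$ for
$j=\lceil\log_2m\rceil,\ldots,0$. By Theorem~\ref{th:dps}, the greedy basis of $m'$
vectors can be computed directly in $O(m'k^{\omega-1})$ time. We do so for the first
value of $j$, for which the expected size of $E_j$ is at most $1$.

Suppose that we know the greedy basis $G$ of $E_{j+1}$. Call a vector of $E_j$ a
\emph{survivor} if it is not spanned by the vectors of $G$ that precede it. Removing the
other vectors does not change the greedy basis of $E_j$. Expose the random choices that
define $E_{j+1}$ in order. Whether a vector is a survivor depends only on the earlier
choices, and a survivor joins $G$ with probability $1/2$. As $|G|\le k$, the expected
number of survivors is at most $2k$, so their greedy basis takes $O(k^\omega)$ expected
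time to compute.

It remains to identify the survivors. In $O(k^\omega)$ time, extend $G$ to an ordered
basis $g_1,\ldots,g_k$ of $\F^k$ by appending unit vectors, and compute the dual basis
$g_1^*,\ldots,g_k^*$ by inverting a matrix. Choose $\xi_1,\ldots,\xi_k\in\{0,1\}$
uniformly and independently, and form the functionals $y_s=\sum_{l>s}\xi_lg_l^*$, for
$0\le s\le k$, in $O(k^2)$ total time. Let $x\in E_j$ be preceded by exactly $s$ vectors
of $G$. If $x$ is not a survivor then $y_s(x)=0$. If it is, then $g_l^*(x)\ne0$ for some
$l>s$, so $y_s(x)\ne0$ with probability at least $1/2$. Evaluating $y_s(x)$ takes $O(1)$
time. We repeat this test $\lceil3\log_2m\rceil$ times. The probability of missing a
survivor, over all $j$, is then at most $1/m$.

An execution in which no survivor is missed has the stated expected cost. We restart
whenever the cost exceeds four times this bound. Each attempt is completed with
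probability at least $3/4-1/m$, and the lemma follows.
$\Box$

\medskip
We apply the lemma to the columns of $D(\T)$, and then apply Theorem~\ref{th:dps} to the
columns that remain. Since $m=O(n^{2p})$ and $2<\omega\le3$, this yields:

\begin{theorem} \label{th:high}
Let $X$ be an $n$-point metric space with a bounded doubling constant, and let $p\ge2$ be
fixed. The Vietoris--Rips barcode of $X$ in degree $p$, over any field, can be computed
in $O(n^{p\omega}\log^4n)$ expected time, with error probability $O(1/n)$.
\end{theorem}


\section{Three cliques are hard enough} \label{sec:low}

The algorithm of Theorem~\ref{th:one} uses matrix multiplication for two purposes, to
search for triangles and to reduce a sparse matrix. In this section we show that both
tasks are inherent in the problem. They arise even if there are only three cells, and we
only want the first Betti number $\beta_1(R_r)$ at one scale, which is the number of bars
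that contain $r$.

Consider a graph whose vertices are partitioned into three cliques $A$, $B$, $C$, with at
least one edge between each two of them. A \emph{bundle} is the edge set of a connected
component, other than an isolated vertex, of one of the three bipartite graphs between
the cliques. Let $\kappa$ be the number of bundles. Let $E$ be the zero-one matrix with a
row for each bundle, and with a column for each triangle of the graph in
$A\times B\times C$, which marks the bundles of its three edges.

\begin{lemma} \label{lem:three}
The clique complex of such a graph has $\beta_1=\kappa-2-\rank E$.
\end{lemma}

\noindent{\bf Proof.}
Collapse each of the three disjoint simplices $A$, $B$, $C$ to a point. This preserves the
homotopy type, and gives a connected cell complex with three vertices, whose edges are
the edges between the cliques. Orient them from $A$ to $B$, from $B$ to $C$, and from $C$
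to $A$. A triangle that meets exactly two cliques identifies two edges with a common
endpoint, so modulo these triangles the bundles form a basis of the $1$-chains. The
boundaries of the other triangles are the columns of $E$. Hence the $1$-chains modulo
boundaries have dimension $\kappa-\rank E$, and the boundary map on them has rank $2$.
$\Box$

\medskip
\noindent{\bf Triangle detection.}
Let $G$ be a graph on $\{1,\ldots,n\}$ with at least one edge, and let $X$ consist of
three copies $A$, $B$, $C$ of its vertex set. Within a copy, put $d(j,l)=|j-l|$. Between
different copies, put $d(j,l)=n$ if $jl$ is an edge of $G$, and $d(j,l)=n+1$ otherwise.
This is a metric, because a triangle that is not contained in one copy has two sides in
$\{n,n+1\}$ and a third side in $[1,n+1]$. Each copy is isometric to a subset of the
line, so its intersection with a ball is covered by four balls of half the radius. Thus
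$\lambda\le12$.

Lemma~\ref{lem:three} applies to $R_n$, and $\rank E>0$ if and only if $G$ has a triangle.
We can compute $\kappa$ in $O(n^2)$ time, and then $G$ has a triangle if and only if
$\beta_1(R_n)<\kappa-2$.

\medskip
\noindent{\bf Sparse matrix rank.}
Edelsbrunner and Parsa~\cite{EP} reduce computing the rank of a matrix over $\F_2$ with
$n$ nonzero entries to computing the Betti numbers of a two-dimensional simplicial complex
$K$ with $O(n)$ simplices. Since $\beta_0$ and the Euler characteristic are easy to
compute, it suffices to find $\beta_2(K)$. Discard the edges and vertices that lie in no
triangle, and let $K'$ be the barycentric subdivision of the rest. Then $K'$ is a clique
complex of size $O(n)$ with $\beta_2(K')=\beta_2(K)$, and its vertices have a proper
coloring with the colors $1,2,3$.

Assign to the edges $e$ of $K'$ distinct unit vectors $w_e\in\reals^2$, at pairwise
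distances at most $1$. (Rational coordinates with $O(\log n)$ bits suffice.) For each
triangle of $K'$, whose edges $x$, $y$, $z$ have the color pairs $12$, $13$, $23$,
respectively, we create three points in $\reals^6$,
\[
(w_x,w_y,0)\in A ,\qquad (w_x,0,w_z)\in B ,\qquad (0,w_y,w_z)\in C .
\]
At scale $\sqrt2$, each of $A$, $B$, $C$ is a clique. The squared distance between
$(w_x,w_y,0)$ and $(w_{x'},0,w_z)$ is $2+\|w_x-w_{x'}\|^2$, so these points are adjacent
exactly when $x=x'$, and similarly for the other two pairs of cliques. Thus the bundles
correspond to the edges of $K'$. A triangle in $A\times B\times C$ corresponds to edges
$x$, $y$, $z$, each two of which lie in a common triangle of $K'$. Then $x$ and $y$ share
a vertex of color $1$, $x$ and $z$ share one of color $2$, and $y$ and $z$ share one of
color $3$, so the three edges bound a triangle of the clique complex $K'$. Hence $E$ is
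the boundary matrix between the edges and the triangles of $K'$. By
Lemma~\ref{lem:three}, $\beta_1(R_{\sqrt2})$ determines its rank, and therefore
$\beta_2(K)$.

\medskip
\noindent{\bf The number of bars.}
Finally, let $X=\{0,1\}^k$ and $n=2^k$. For $x\ne y$, let $j\in\{1,\ldots,k\}$ be the last
coordinate in which they differ. Put $d(x,y)=4^j$ if they differ only there, and
$d(x,y)=4^j+1$ otherwise. Then $d(x,z)\le\max\{d(x,y),d(y,z)\}+1$ and all distances are
at least $4$, so $d$ is a metric. A \emph{$j$-block} is a maximal set of points that agree
in all the coordinates after the $j$th. For $2\le j\le k$, a ball of radius in
$[4^j,4^{j+1})$ lies in one $j$-block, which is the union of four $(j-2)$-blocks, each of
diameter at most $4^j/2$. Smaller balls have at most two points and larger ones equal
$X$, so $\lambda\le4$.

The components of $R_{4^j}$ are the $2^{k-j}$ different $j$-blocks. Each consists of two
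cliques of size $2^{j-1}$ joined by a perfect matching, and so has $\beta_1=2^{j-1}-1$.
At scale $4^j+1$ every component is a simplex, so no bar is counted for two values of
$j$. The number of bars is therefore at least
\[
\sum_{j=1}^k2^{k-j}\left(2^{j-1}-1\right)=\frac12\,n\log_2n-n+1 .
\]

We summarize the three constructions as follows.

\begin{theorem} \label{th:low}
(i) If the Vietoris--Rips barcode in degree one of every $n$-point metric space with
$\lambda\le12$ can be computed in time $T(n)$, then one can decide whether an $n$-vertex
graph has a triangle in time $T(3n)+O(n^2)$.

\noindent
(ii) If this barcode can be computed over $\F_2$ for every set of $n$ points in $\reals^6$
in $O(n^\alpha)$ time, for some $\alpha>1$, then so can the rank of a matrix over $\F_2$
with $n$ nonzero entries.

\noindent
(iii) For each fixed $\lambda\ge4$, the maximum number of bars in degree one, over all
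$n$-point metric spaces with doubling constant at most $\lambda$, where $n$ is a power of
two, is $\Theta(n\log n)$.
\end{theorem}


\end{document}
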